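\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lp}{\mathrm{L}}
\newcommand{\sH}{\mathrm{H}}
\newcommand{\hH}{\hat{\mathrm{H}}}
\newcommand{\cH}{\mathring{\mathrm{H}}}
\newcommand{\Cc}{\mathring{\mathrm{C}}^{\infty}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\smallskip\noindent\textbf{#1.~Step:} \emph{#2}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

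\title[Weak equals strong by a corrected mollifier]
{Weak equals strong for partial tangential traces by a corrected mollifier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We consider $\sH(\curl,\Omega)$ fields that have, in the weak sense, an
  $\Lp^{2}$ tangential trace on a strongly Lipschitz part of the boundary of a
  strongly Lipschitz domain $\Omega \subseteq \R^{3}$, bounded or not. Skrepek
  and Pauly showed that such fields can be approximated by smooth ones, and
  that a homogeneous boundary condition on a part of the boundary can be
  preserved. We give a short and self-contained proof of both theorems. In
  each chart the approximation is given by one explicit formula: a
  mollification, corrected by an integral along short vertical segments. No
  regular decomposition, boundary Sobolev space or duality argument is needed.
\end{abstract}

\maketitle

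\section{Introduction}

Let $\Omega \subseteq \R^{3}$ be a strongly Lipschitz domain with outer unit
normal $\nu$, and let $\sH(\curl,\Omega)$ be the space of all $\Lp^{2}$ fields
on $\Omega$ with $\Lp^{2}$ curl. A smooth field $f$ has the tangential trace
$\pi_{\tau} f = (\nu \times f) \times \nu$ and the twisted tangential trace
$\gamma_{\tau} f = \nu \times f$. For general $f \in \sH(\curl,\Omega)$ and
open $\Gamma \subseteq \partial\Omega$, the statement that these traces are
square integrable on $\Gamma$ can be read in two ways. In the weak reading, the
boundary term in the integration by parts formula is represented by an
$\Lp^{2}(\Gamma)$ field. In the strong reading, $f$ is a limit of smooth fields
whose traces converge in $\Lp^{2}(\Gamma)$. We write
$\hH_{\Gamma}(\curl,\Omega)$ for the weakly defined space and
$\cH_{\Gamma}(\curl,\Omega)$ for its subspace of fields with trace zero on
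$\Gamma$, see Definition~\ref{def:trace}.

The distinction matters for Maxwell's equations with a perfect conductor on one
part $\Gamma_{0}$ of the boundary and an impedance condition on the remaining
part $\Gamma_{1}$. The energy balance requires an integration by parts in which
neither field is smooth. In this context Weiss and Staffans
\cite[Sec.~5]{WeSt13} asked whether the two readings agree. For bounded
$\Omega$ and $\Gamma = \partial\Omega$ this is a theorem of Ben Belgacem,
Bernardi, Costabel and Dauge \cite{BeBeCoDa97}. For partial traces Skrepek and
Pauly \cite[Thms.~1.1 and~1.2]{SkPa23} proved the following two results. In
both, $\Omega$ may be unbounded.

\begin{theorem}\label{th:one}
  If $(\Omega,\Gamma_{1})$ is a strongly Lipschitz pair, then $\Cc(\R^{3})$ is
  dense in $\hH_{\Gamma_{1}}(\curl,\Omega)$.
\end{theorem}

\begin{theorem}\label{th:two}
  If $(\Omega,\Gamma_{0})$ is a strongly Lipschitz pair, then
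  $\Cc_{\Gamma_{0}}(\R^{3})$ is dense in
  $\hH_{\partial\Omega}(\curl,\Omega) \cap \cH_{\Gamma_{0}}(\curl,\Omega)$ for
  the norm of $\hH_{\partial\Omega}(\curl,\Omega)$.
\end{theorem}

The proof in \cite{SkPa23} reduces Theorem~\ref{th:two} to a density theorem
for scalar $\sH^{1}(\Omega)$ functions with trace in $\sH^{1}(\partial\Omega)$.
The reduction rests on the regular decomposition with mixed boundary conditions
\cite[Thm.~5.2]{PaScho22}, on the density result \cite[Lem.~3.1]{BaPaScho16}
and on the characterization of $\sH^{1}(\partial\Omega)$ in
\cite[Thm.~4.2]{Sk25}. Theorem~\ref{th:one} is then obtained by computing
adjoints, and unbounded domains are reduced to bounded ones.

We will use none of these results and prove both theorems at once. Our strategy
is the following. In a chart where $\Omega$ lies below a graph, we extend $f$
and $\curl f$ by zero and mollify them to $u_{\eps}$ and $w_{\eps}$. The defect
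$d_{\eps} = w_{\eps} - \curl u_{\eps}$ is the mollified boundary term, and it
lives in a layer of thickness $O(\eps)$. We integrate it across this layer and
put
\[
  f_{\eps}(x) = u_{\eps}(x)
  + \int_{0}^{c\eps} d_{\eps}(x - s e_{3}) \times e_{3} \dd s .
\]
Inside $\Omega$, the errors in $f_{\eps}$ and $\curl f_{\eps}$ caused by the
layer are integrals over a length $O(\eps)$ of terms of size $o(1/\eps)$, so
they tend to zero. On the boundary, Fubini's theorem turns the integral into a
two-dimensional mollification of the trace of $f$.

The ingredients have a long history. Identifying weak and strong extensions by
mollification goes back to Friedrichs \cite{Fr44}, and smoothing along the
boundary to Lax and Phillips \cite{LaPh60}. Displacing a mollifier across a
Lipschitz boundary is a standard device; see \cite{ErGu16,Li19} for versions
adapted to the de Rham complex and to homogeneous boundary conditions. The
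vertical integral is the homotopy operator of the Poincar\'e lemma for a
translation. A related idea, continuing scalar boundary data constantly in the
vertical direction, appears in \cite[Lem.~3.2]{SkPa23}, which builds on
\cite{BeBeCoDa97}. Our contribution is the observation that the displayed
combination converges in $\sH(\curl,\Omega)$ and mollifies the trace at the
same time.

\section{Preliminary}\label{sec:preliminary}

The definitions are those of \cite{SkPa23}. Fields are real valued; complex
fields are split into real and imaginary parts. We write $x = (x',x_{3})$ with
$x' \in \R^{2}$, and $\sigma$ for the surface measure. The space $\Cc(U)$
consists of the smooth functions or fields with compact support in $U$. For
$\Gamma \subseteq \partial\Omega$ we put
\[
  \Cc_{\Gamma}(\R^{3}) \coloneqq
  \{\psi \in \Cc(\R^{3}) \mid \supp\psi \cap \overline{\Gamma} = \emptyset\}.
\]
As supports are compact, this says that $\supp\psi$ has positive distance from
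$\Gamma$. Fields on $\R^{3}$ are restricted to $\Omega$ without change of
notation.

\begin{definition}\label{def:pair}
  An open set $\Omega \subseteq \R^{3}$ is a \emph{strongly Lipschitz domain}
  if every $p \in \partial\Omega$ has a \emph{chart}. This means that after a
  translation and a rotation we have $p = 0$, and there are a cylinder
  $C = D \times (-h,h)$ over an open disc $D$ centered at $0$ and a Lipschitz
  function $a \colon D \to (-\frac{h}{2},\frac{h}{2})$ with
  \[
    \Omega \cap C = \{x \in C \mid x_{3} < a(x')\}, \qquad
    \partial\Omega \cap C = \{x \in C \mid x_{3} = a(x')\}.
  \]
  Given a chart and $\Gamma \subseteq \partial\Omega$, we write
  $\Gamma' \coloneqq \{x' \mid x \in \Gamma \cap C\}$.

  If in addition $\Sigma \subseteq \partial\Omega$ is relatively open and every
  $p \in \overline{\Sigma}$ has a chart in which $\Sigma'$ is a strongly
  Lipschitz domain in $\R^{2}$ (defined in the same way), then
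  $(\Omega,\Sigma)$ is a \emph{strongly Lipschitz pair}.
\end{definition}

From now on the word ``strongly'' is dropped. For $f,\psi \in
\sH(\curl,\Omega)$ we abbreviate
\[
  G(f,\psi) \coloneqq \int_{\Omega} (\curl f \cdot \psi - f \cdot \curl\psi) \dd x .
\]

\begin{definition}\label{def:trace}
  Let $\Gamma \subseteq \partial\Omega$ be relatively open. A field
  $f \in \sH(\curl,\Omega)$ belongs to $\hH_{\Gamma}(\curl,\Omega)$ if there is
  a field $q \in \Lp^{2}(\Gamma)$ with $\nu \cdot q = 0$ and
  \begin{equation}\label{eq:weak}
    G(f,\psi) = \int_{\Gamma} q \cdot \psi \dd\sigma
    \quad\text{for all } \psi \in \Cc(\R^{3})
    \text{ with } \supp\psi \cap \partial\Omega \subseteq \Gamma .
  \end{equation}
  We then set $\gamma_{\tau} f \coloneqq q$ and
  $\pi_{\tau} f \coloneqq q \times \nu$ on $\Gamma$, and
  \[
    \norm{f}_{\hH_{\Gamma}(\curl,\Omega)}^{2} \coloneqq
    \norm{f}_{\Lp^{2}(\Omega)}^{2} + \norm{\curl f}_{\Lp^{2}(\Omega)}^{2}
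    + \norm{q}_{\Lp^{2}(\Gamma)}^{2}.
  \]
  The fields with $q = 0$ form the subspace $\cH_{\Gamma}(\curl,\Omega)$.
\end{definition}

Note that \eqref{eq:weak} determines $q$, and that
$\abs{\pi_{\tau} f} = \abs{\gamma_{\tau} f}$, so it does not matter which trace
is used in the norm. By Gauss's theorem every $f \in \Cc(\R^{3})$ satisfies
\eqref{eq:weak} with $q = \nu \times f$. For $\Gamma = \emptyset$ both spaces
equal $\sH(\curl,\Omega)$.

The regularity of $\Sigma$ enters only through the following cone property.

\begin{lemma}\label{le:cone}
  Let $(\Omega,\Sigma)$ be a Lipschitz pair and $p \in \partial\Omega$. There
  are a chart at $p$, an open neighborhood $V$ of $p$ with
  $\overline{V} \subseteq C$, and a function $\eta \in \Cc(\R^{2})$ with
  integral $1$ and support in the unit disc, such that for all small
  $\eps > 0$ and each $\Gamma \in \{\emptyset,\Sigma,\partial\Omega\}$
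  \begin{equation}\label{eq:cone}
    x' + \eps \supp\eta \subseteq \Gamma'
    \quad\text{for all } x \in \overline{\Gamma} \cap V .
  \end{equation}
\end{lemma}

\begin{proof}
  For $\Gamma = \emptyset$ there is nothing to show, and for
  $\Gamma = \partial\Omega$ the claim follows from $\overline{V} \subseteq C$.
  Let $\Gamma = \Sigma$. If $p \in \Sigma$ or $p \notin \overline{\Sigma}$, any
  chart and any $\eta$ will do for small $V$. Otherwise we take the chart
  from Definition~\ref{def:pair} and rotate it about the $x_{3}$-axis so that,
  near $0$, the set $\Sigma'$ is given by $x_{2} < b(x_{1})$, where $b$ has
  Lipschitz constant $\ell$. We choose $V$ small and
  $\supp\eta \subseteq \{y_{2} < -\ell\abs{y_{1}}\}$. For
  $x \in \overline{\Sigma} \cap V$ and $y' \in \supp\eta$ we then have
  \[
    x_{2} + \eps y_{2} < b(x_{1}) - \ell\eps\abs{y_{1}}
    \leq b(x_{1} + \eps y_{1}). \qedhere
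  \]
\end{proof}

\section{Smoothing in a chart}\label{sec:chart}

In this section we fix a chart together with $V$ and $\eta$ as in
Lemma~\ref{le:cone}. Let $L$ be a Lipschitz constant of $a$ and
$c \coloneqq 2L + 1$. We choose $\kappa \in \Cc((L,L+1))$ with integral $1$ and
put $\rho(y) \coloneqq \eta(y')\kappa(y_{3})$ and
$\rho_{\eps} \coloneqq \eps^{-3}\rho(\cdot/\eps)$. For $g \in \Lp^{2}(\R^{3})$
we define
\[
  M_{\eps} g(x) \coloneqq \int_{\R^{3}} \rho(y)\, g(x + \eps y) \dd y,
  \qquad
  I_{\eps} g(x) \coloneqq \int_{0}^{c\eps} g(x - s e_{3}) \dd s .
\]
Since $\partial_{j}\rho$ has integral $0$, we have
\[
  \eps\,\partial_{j} M_{\eps} g(x)
  = -\int_{\R^{3}} \partial_{j}\rho(y)\bigl(g(x + \eps y) - g(x)\bigr) \dd y .
\]
Hence Minkowski's inequality and the continuity of translations give, in the
norm of $\Lp^{2}(\R^{3})$ and as $\eps \to 0$,
\begin{equation}\label{eq:basic}
  \norm{M_{\eps} g - g} \to 0, \qquad
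  \eps\norm{\partial_{j} M_{\eps} g} \to 0, \qquad
  \norm{I_{\eps} g} \leq c\eps\norm{g}.
\end{equation}

Now let $f \in \sH(\curl,\Omega)$ vanish outside a compact subset of $V$. A
tilde denotes extension by zero from $\Omega$ to $\R^{3}$. We set
\[
  u_{\eps} \coloneqq M_{\eps}\widetilde{f}, \qquad
  w_{\eps} \coloneqq M_{\eps}\widetilde{\curl f}, \qquad
  d_{\eps} \coloneqq w_{\eps} - \curl u_{\eps},
\]
and define the approximation
\begin{equation}\label{eq:approx}
  f_{\eps} \coloneqq u_{\eps} + (I_{\eps} d_{\eps}) \times e_{3}.
\end{equation}
Throughout, $\eps$ is so small that these fields and their images under
$I_{\eps}$ belong to $\Cc(V)$, and that
\[
  Q_{\eps}(x) \coloneqq x + \eps\supp\rho
\]
satisfies $Q_{\eps}(x - s e_{3}) \subseteq C$ for all $x \in V$ and
$0 \leq s \leq c\eps$.

We need two observations. First,
$u_{\eps}(x) = \int_{\Omega} \rho_{\eps}(z - x) f(z) \dd z$, and likewise for
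$w_{\eps}$. Differentiating under the integral yields
\begin{equation}\label{eq:defect}
  d_{\eps}(x) \cdot e = G\bigl(f, \rho_{\eps}(\cdot - x)\, e\bigr)
  \quad\text{for all } x, e \in \R^{3},
\end{equation}
and the test field on the right is supported in $Q_{\eps}(x)$. Second, every
$y \in \supp\rho$ satisfies $L < y_{3} < c - L$ and
$\abs{a(x' + \eps y') - a(x')} \leq L\eps$ for $x \in V$. Therefore
\begin{alignat}{2}
  Q_{\eps}(x - c\eps e_{3}) &\subseteq \Omega
  &\qquad&\text{for } x \in \Omega \cap V, \label{eq:below}\\
  Q_{\eps}(x) \cap \overline{\Omega} &= \emptyset
  &&\text{for } x \in \partial\Omega \cap V. \label{eq:above}
\end{alignat}

The first lemma makes no assumption on the trace of $f$.

\begin{lemma}\label{le:volume}
  We have $f_{\eps} \to f$ in $\sH(\curl,\Omega)$ as $\eps \to 0$.
\end{lemma}

\begin{proof}
  Let $x \in \Omega \cap V$. By \eqref{eq:defect}, \eqref{eq:below} and the
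  definition of the weak curl, $d_{\eps}(x - c\eps e_{3}) = 0$. Thus
  \[
    \partial_{3} I_{\eps} d_{\eps}(x)
    = d_{\eps}(x) - d_{\eps}(x - c\eps e_{3}) = d_{\eps}(x).
  \]
  We apply the identity
  $\curl(A \times e_{3}) = \partial_{3} A - (\dive A)\, e_{3}$ to
  $A = I_{\eps} d_{\eps}$. Since $\dive d_{\eps} = \dive w_{\eps}$, we obtain
  \[
    \curl f_{\eps} = w_{\eps} - (I_{\eps}\dive w_{\eps})\, e_{3}
    \quad\text{in } \Omega
  \]
  (outside $V$ both sides vanish). By \eqref{eq:basic}, $u_{\eps} \to f$ and
  $w_{\eps} \to \curl f$ in $\Lp^{2}(\Omega)$, whereas in $\Lp^{2}(\R^{3})$
  \[
    \norm{I_{\eps} d_{\eps}} + \norm{I_{\eps}\dive w_{\eps}}
    \leq c\eps\bigl(\norm{w_{\eps}} + \norm{\curl u_{\eps}}
    + \norm{\dive w_{\eps}}\bigr) \to 0. \qedhere
  \]
\end{proof}

The second lemma computes the boundary values of $f_{\eps}$. Recall that on
$\partial\Omega \cap C$ we have $\nu_{3} = (1 + \abs{\nabla a}^{2})^{-1/2}$ and
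$\mathrm{d}\sigma = \nu_{3}^{-1} \dd z'$.

\begin{lemma}\label{le:boundary}
  Suppose in addition that $f \in \hH_{\Gamma}(\curl,\Omega)$ with
  $\gamma_{\tau} f = q$ on $\Gamma$. Define $m \in \Lp^{2}(\R^{2})$ by
  $m(z') \coloneqq q(z)/\nu_{3}(z)$ for $z \in \Gamma \cap C$ and
  $m \coloneqq 0$ outside $\Gamma'$. If $x \in \partial\Omega \cap V$ and
  $x' + \eps\supp\eta \subseteq \Gamma'$, then
  \[
    f_{\eps}(x) = m_{\eps}(x') \times e_{3},
    \quad\text{where}\quad
    m_{\eps}(x') \coloneqq \int_{\R^{2}} \eta(y')\, m(x' + \eps y') \dd y' .
  \]
  If moreover $q = 0$, then $f_{\eps}$ vanishes in a neighborhood of $x$ in
  $\R^{3}$.
\end{lemma}

\begin{proof}
  By \eqref{eq:above} we have $u_{\eps}(x) = 0$. For $0 \leq s \leq c\eps$ the
  set $Q_{\eps}(x - s e_{3}) \subseteq C$ projects into $\Gamma'$, so it meets
  $\partial\Omega$ only in $\Gamma$. Hence \eqref{eq:defect} and
  \eqref{eq:weak} give
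  \begin{equation}\label{eq:layer}
    d_{\eps}(x - s e_{3})
    = \int_{\Gamma} \rho_{\eps}(z - x + s e_{3})\, q(z) \dd\sigma(z).
  \end{equation}
  We substitute $z' = x' + \eps y'$ and write
  $\delta(y') \coloneqq (a(x' + \eps y') - a(x'))/\eps$. Integrating over
  $s = \eps t$, we obtain by Fubini's theorem
  \[
    I_{\eps} d_{\eps}(x)
    = \int_{\supp\eta} \eta(y')\, m(x' + \eps y')
      \biggl(\int_{0}^{c} \kappa\bigl(\delta(y') + t\bigr) \dd t\biggr) \dd y' .
  \]
  Since $\abs{\delta} \leq L$, the interval $[\delta,\delta + c]$ contains
  $[L,L+1]$. So the inner integral equals $1$, which proves the formula.

  The conditions $x \in V$, $Q_{\eps}(x) \cap \overline{\Omega} = \emptyset$
  and $x' + \eps\supp\eta \subseteq \Gamma'$ are open in $x \in \R^{3}$. Thus
  $u_{\eps} = 0$ and \eqref{eq:layer} hold at all nearby points as well. For
  $q = 0$ this is the last claim.
\end{proof}

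\section{The density results}

\subsection{Density with and without homogeneous part}

Theorem~\ref{th:one} is the case $\Gamma = \Sigma$, $\Gamma_{0} = \emptyset$ of
the next statement, and Theorem~\ref{th:two} is the case
$\Gamma = \partial\Omega$, $\Gamma_{0} = \Sigma$.

\begin{theorem}\label{th:main}
  Let $(\Omega,\Sigma)$ be a Lipschitz pair, with $\Omega$ bounded or
  unbounded, and let
  $\Gamma,\Gamma_{0} \in \{\emptyset,\Sigma,\partial\Omega\}$. Then
  $\Cc_{\Gamma_{0}}(\R^{3})$ is dense in
  \[
    X \coloneqq \hH_{\Gamma}(\curl,\Omega) \cap \cH_{\Gamma_{0}}(\curl,\Omega)
  \]
  for the norm of $\hH_{\Gamma}(\curl,\Omega)$.
\end{theorem}

\begin{proof}
  Let $F \in X$.

  \step{1}{Localize.}
  For scalar $\alpha \in \Cc(\R^{3})$ the product rule gives
  $G(\alpha F,\psi) = G(F,\alpha\psi)$. Hence $\alpha F \in X$, with trace
  $\alpha\gamma_{\tau} F$ on $\Gamma$. Choose $\chi \in \Cc(\R^{3})$ equal to
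  $1$ near $0$ and put $\chi_{R} \coloneqq \chi(\cdot/R)$. Then
  $\chi_{R} F \to F$ in $X$ as $R \to \infty$, by dominated convergence and
  $\norm{\nabla\chi_{R}}_{\infty} \to 0$.

  The compact set $\overline{\Omega} \cap \supp\chi_{R}$ is covered by finitely
  many open balls contained in $\Omega$ and sets $V$ from Lemma~\ref{le:cone}.
  By a partition of unity it suffices to approximate $f = \alpha F$, where
  $\alpha$ has compact support in one of these sets. For a ball, ordinary
  mollification gives approximations in $\Cc(\Omega)$. So let
  $\alpha \in \Cc(V)$, and let $f_{\eps} \in \Cc(V)$ be given by
  \eqref{eq:approx}. By Lemma~\ref{le:volume}, $f_{\eps} \to f$ in
  $\sH(\curl,\Omega)$.

  \step{2}{The support avoids $\overline{\Gamma_{0}}$.}
  By \eqref{eq:cone} and Lemma~\ref{le:boundary}, both applied to $\Gamma_{0}$,
  for small $\eps$ the field $f_{\eps}$ vanishes near every point of
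  $\overline{\Gamma_{0}} \cap V$. As $\supp f_{\eps} \subseteq V$, this means
  $f_{\eps} \in \Cc_{\Gamma_{0}}(\R^{3})$.

  \step{3}{The traces converge on $\Gamma$.}
  Let $q = \gamma_{\tau} f$ on $\Gamma$. Both $q$ and $f_{\eps}$ vanish outside
  $V$. By \eqref{eq:cone} and Lemma~\ref{le:boundary}, now applied to $\Gamma$,
  for small $\eps$ we have $f_{\eps} = m_{\eps} \times e_{3}$ on
  $\Gamma \cap V$. There we also have
  \[
    \nu \times (m \times e_{3}) = \nu_{3}\, m - (\nu \cdot m)\, e_{3} = q,
  \]
  because $q$ is tangential. Consequently,
  \[
    \norm{\nu \times f_{\eps} - q}_{\Lp^{2}(\Gamma)}
    \leq (1 + L^{2})^{1/4}\, \norm{m_{\eps} - m}_{\Lp^{2}(\R^{2})} \to 0,
  \]
  since $m_{\eps}$ is a mollification of $m$ in the plane.
\end{proof}

\subsection{Integration by parts}

As in \cite{SkPa23}, density yields the formula behind the energy balance for
mixed boundary conditions.

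\begin{corollary}
  Let $(\Omega,\Gamma_{0})$ be a Lipschitz pair and
  $\Gamma_{1} \coloneqq \partial\Omega \setminus \overline{\Gamma_{0}}$. For
  $f \in \hH_{\Gamma_{1}}(\curl,\Omega)$ and
  $g \in \hH_{\partial\Omega}(\curl,\Omega) \cap \cH_{\Gamma_{0}}(\curl,\Omega)$
  we have
  \[
    \int_{\Omega} (\curl f \cdot g - f \cdot \curl g) \dd x
    = \int_{\Gamma_{1}} \gamma_{\tau} f \cdot \pi_{\tau} g \dd\sigma .
  \]
\end{corollary}

\begin{proof}
  For $g \in \Cc_{\Gamma_{0}}(\R^{3})$ this is \eqref{eq:weak}. Both sides are
  continuous in $g$ for the norm of $\hH_{\partial\Omega}(\curl,\Omega)$, so
  Theorem~\ref{th:two} applies.
\end{proof}

\section{Conclusion}

Both density theorems of \cite{SkPa23} follow from the single formula
\eqref{eq:approx}. They differ only in the position of the support of $\eta$:
it points into $\Gamma_{1}$ when the trace is known only there, and into
$\Gamma_{0}$ when a homogeneous condition is to be preserved. Boundedness of
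$\Omega$ plays no role. The choice $\Gamma = \emptyset$, $\Gamma_{0} = \Sigma$
in Theorem~\ref{th:main} also recovers, for strongly Lipschitz pairs, the
density of $\Cc_{\Sigma}(\R^{3})$ in $\cH_{\Sigma}(\curl,\Omega)$ from
\cite[Thm.~4.5]{BaPaScho16}. Finally, no step uses orthogonality, so the same
proof works with $\Lp^{p}$, $1 \leq p < \infty$, in place of $\Lp^{2}$.

\end{document}
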